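\documentclass[english]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n+1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{\mathcal{H}_\infty}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\def\Xint#1{\mathchoice
   {\XXint\displaystyle\textstyle{#1}}%
   {\XXint\textstyle\scriptstyle{#1}}%
   {\XXint\scriptstyle\scriptscriptstyle{#1}}%
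   {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
   \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
     \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\begin{document}

\title{Parabolic Hardy inequalities and a backward-in-time dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<p<\infty$ we give a geometric characterization of the closed space-time sets that admit the parabolic Hardy inequality associated with the doubly nonlinear equation. In each parabolic rectangle the set must be either sparse or thick in the past. As a consequence, we determine all open sets, cylindrical or not, in which the heat equation has maximal $L^q$-regularity with the parabolic distance weight for some $q>2$, for $q=2$, or for some $q<2$. The proof combines a stopping time argument along time-lagged chains with a mass balance for solutions killed on the set.
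\end{abstract}

\maketitle

\section{Introduction}

Distance weights enter PDE theory above all through Hardy's inequality. For a nonempty closed set $E_0\subseteq\R^n$ and $1<p<\infty$ it reads
\begin{align}
    \int |u|^p\dist(\cdot,E_0)^{-p}\,dx\le C\int|\nabla u|^p\,dx,\qquad u\in C_c^\infty(\R^n\setminus E_0). \label{eq: classical}
\end{align}
It holds when $E_0$ is uniformly thick \cite{Ancona,Lewis,Wannebo}. It also holds when the Assouad dimension of $E_0$ is less than $n-p$, in which case the weight belongs to $A_1$, see \cite{Aikawa,DILLTV}. Koskela and Zhong \cite{KZ} showed that \eqref{eq: classical} forces a dimension dichotomy of this kind. For weighted and mixed cases see Lehrb\"ack \cite{Lehrback}, and for the capacitary criterion see \cite{Mazya}. Our goal is to find the parabolic counterpart of \eqref{eq: classical} and to describe exactly the sets for which it holds.

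The weights for such a theory are now available. Kinnunen and Saari \cite{KS} introduced the parabolic Muckenhoupt classes in connection with Trudinger's doubly nonlinear equation
\begin{align}
    \partial_t(u^{p-1})-\dive\big(|\nabla u|^{p-2}\nabla u\big)=0. \label{eq: Trudinger}
\end{align}
Let $E\subseteq\Rn$ be closed and let $d$ be the parabolic distance to $E$. Lahdelma, Myyryl\"ainen and V\"ah\"akangas \cite{LMV} proved that a negative power of $d$ is a parabolic $A_1$ weight precisely when $E$ is parabolic weakly porous. Their work extends \cite{ALMV,AGIM} and answers a question from \cite{KYY}. For $A_q$ distance weights see \cite{GU,Median}. These results describe the weight, but they do not say when it controls solutions of the equation.

On the PDE side, the weighted theory of the heat equation initiated by Krylov \cite{Krylov} has been extended by Seo \cite{Seo} to all cylinders whose base admits \eqref{eq: classical}. In time-varying domains the results known to us assume a thick complement, either on each time slice \cite{SSSS}, in measure \cite{CDK}, or in a time-backward capacity or content \cite{HHK}. Applying \eqref{eq: classical} on slices is not adequate in general. It gives nothing even in the half-space $\{t>0\}$, where $d=t^{1/p}$.

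We use instead the one-sided information on the time derivative that the equation provides. We say that $E$ admits the \emph{parabolic Hardy inequality} if
\begin{align}
    \int_B\frac{u^p}{d^p}\le C\int_{2B}\Big(|\nabla u|^p+|G|^{p'}+\frac{u^p}{r^p}\Big)
    \quad\text{whenever}\quad \partial_t(u^p)\le\dive(uG), \label{eq: Hardy}
\end{align}
for all parabolic balls $B$ of radius $r$ and all $u\ge0$ vanishing near $E$. Subsolutions of \eqref{eq: Trudinger} satisfy the constraint with $|G|=p'|\nabla u|^{p-1}$. On the geometric side, let $R$ be a parabolic rectangle of size $r$ and let $2R$ be its dilation \emph{with the same top}. We say that $E$ has the \emph{backward dichotomy} if there are $\rho,c,\eps>0$ such that every $R$ satisfies
\begin{align*}
    |R\cap\{d<\rho r\}|\le\eta_0\rho^p|R| \qquad\text{or}\qquad \Hc^{n+\eps}(E\cap2R)\ge c\,r^{n+\eps}.
\end{align*}
Here $\eta_0=\frac12 6^{-n-p}$ and $\Hc^{n+\eps}$ is the parabolic Hausdorff content. The precise definitions are in Section \ref{sec: definitions}. Our main result, stated in full as Theorem \ref{theo: main}, is the following.

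\begin{theorem}\label{theo: intro 1}
    Let $1<p<\infty$. A nonempty closed set $E\subseteq\Rn$ admits the parabolic Hardy inequality if and only if it has the backward dichotomy.
\end{theorem}

No regularity, porosity or connectivity is assumed. The dichotomy is already necessary if the inequality is only known for subsolutions of \eqref{eq: Trudinger}. Once it holds, it gives global estimates for all equations of the same type with measurable coefficients. It also gives weighted Hardy inequalities with small powers of parabolic $A_1$ weights, in particular with the distance weights of \cite{LMV}. For the heat equation we obtain the following, see Theorem \ref{theo: heat}.

\begin{theorem}\label{theo: intro 2}
    Let $p=2$ and let $\Omega\subsetneq\Rn$ be any open set, with complement $E$. The Green potential $u$ of $f$ for the heat equation in $\Omega$ satisfies
    \begin{align}
        \|u/d\|_q+\|\nabla u\|_q+\|d\,D^2u\|_q+\|d\,\partial_tu\|_q\le C\|d f\|_q,\qquad f\in C_c^\infty(\Omega), \label{eq: max reg}
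    \end{align}
    for some $2<q<\infty$ if and only if $E$ has the backward dichotomy. It satisfies \eqref{eq: max reg} for some $1<q<2$ if and only if the time reflection of $E$ has the dichotomy, and for $q=2$ if and only if both sets do.
\end{theorem}

The direction of time is essential. The critical dimension $n$ is that of a time slice, and the half-space $\{t\le0\}$ has the dichotomy while $\{t\ge0\}$ does not. An obstacle may grow out of a point, but it may not appear at once in full size, see Proposition \ref{prop: examples}.

Sufficiency is proved in Section \ref{sec: stopping}. The constraint in \eqref{eq: Hardy} only bounds later averages by earlier ones. From each point we therefore follow a time-lagged chain into the past, and stop at the first scale where $E$ is thick. The points that have not yet stopped satisfy a packing estimate. At the stopping scale we descend to $E$ along a Frostman measure, adapting a standard elliptic argument \cite{HK}. The passage to global estimates in Section \ref{sec: global} is a summation over scales in the spirit of Wannebo \cite{Wannebo}.

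The main difficulty is necessity. The usual elliptic test functions, which vanish on a covering of $E$ and equal one a little further away, are not admissible. The constraint forbids creating mass, so a function that has been cut down cannot recover on its own. In Section \ref{sec: improvement} we use actual solutions of \eqref{eq: Trudinger} killed on $E$. A hole-filling iteration as in \cite{Widman} shows that they decay near $E$, and a mass balance shows that they stay close to one until $E$ has accumulated Hausdorff content.

\section{Preliminaries}

This section fixes the notation and collects the facts on weights and subsolutions that are used later.

\subsection{Basic assumptions}
Throughout, $n\ge1$, $1<p<\infty$ and $p'=p/(p-1)$. The operators $\nabla$ and $\dive$ act on the variable $x$ of $z=(x,t)\in\Rn$, and differential inequalities are understood in the sense of distributions. We use the metric
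\[
\dist_p\big((x,t),(y,\tau)\big)=\max\big\{\|x-y\|_\infty,|t-\tau|^{1/p}\big\}
\]
and denote its open balls by $B(z,r)$. With $Q(x,r)=\{y:\|y-x\|_\infty\le r\}$, the parabolic rectangle below $z=(x,t)$ is
\[
R(z,r)=Q(x,r)\times[t-r^p,t].
\]
We write $\lambda B=B(z,\lambda r)$ and $\lambda R=R(z,\lambda r)$. A \emph{cutoff for} $B$ is a function $\varphi\in C_c^\infty(2B)$ with $0\le\varphi\le1$, $\varphi=1$ on $B$ and $r|\nabla\varphi|+r^2|D^2\varphi|+r^p|\partial_t\varphi|\le C$.

The set $E\subseteq\Rn$ is always nonempty and closed, $\Omega=\Rn\setminus E$ and $d=\dist_p(\cdot,E)$. A function \emph{vanishes near} a set if it is zero almost everywhere in a neighbourhood of that set. We agree that $0\cdot\infty=0$.

The content $\Hc^s(K)$ is the infimum of $\sum_i r_i^s$ over all coverings of $K$ by balls $B(z_i,r_i)$. The Hausdorff and Assouad dimensions $\dim_H$ and $\dim_A$ also refer to $\dist_p$. Covering by balls of radius comparable to $\kappa r$ shows that
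\begin{align}
    \Hc^{n+\eps}\big(Q(x,r)\times I\big)\le C\kappa^\eps r^{n+\eps}\quad\text{if}\quad|I|\le(\kappa r)^p,\quad 0<\kappa\le1. \label{eq: slab}
\end{align}
By compactness, the function $z\mapsto\Hc^s(E\cap R(z,r))$ is upper semicontinuous. We also need Frostman's lemma \cite[Lemma 8.16 and Theorem 8.17]{Mattila}: a compact set $K$ with $\Hc^s(K)>0$ carries a probability measure $\mu$ such that $\mu(B(\xi,\sigma))\le C\sigma^s/\Hc^s(K)$ for all balls.

\subsection{Parabolic Muckenhoupt weights}
Let $0<\gamma<1$ and let $Q$ be an open cube of side length $L$. Set $R^-(\gamma)=Q\times(t-L^p,t-\gamma L^p)$ and $R^+(\gamma)=Q\times(t+\gamma L^p,t+L^p)$. A weight $\omega$ belongs to $A_1^-$ if
\[
\dashint_{R^+(\gamma)}\omega\le C\essinf_{R^-(\gamma)}\omega
\]
for all such pairs. Interchanging $R^+(\gamma)$ and $R^-(\gamma)$ defines $A_1^+$. Neither class depends on $\gamma$, see \cite[Theorem 3.1]{KM}. For $\xi=(y,\tau)$ and $0<\kappa<1$ let
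\[
B^+_\kappa(\xi,s)=\big\{(x,t)\in B(\xi,8s):t\ge\tau+(\kappa s)^p\big\}.
\]
With $L=20s$ and $\gamma=(\kappa/20)^p/4$, there is a pair such that $\xi\in R^-(\gamma)$ and $B^+_\kappa(\xi,s)\subseteq R^+(\gamma)$. Hence, at every Lebesgue point $\xi$ of $\omega\in A_1^-$,
\begin{align}
    \int_{B^+_\kappa(\xi,s)}\omega\le C(\kappa,\omega)\,s^{n+p}\,\omega(\xi)\qquad\text{for all }s>0. \label{eq: A1}
\end{align}

\subsection{Subsolutions}
Let $D\subseteq\Rn$ be open. We consider bounded functions $u\ge0$ with $|\nabla u|\in L^p_{\mathrm{loc}}(D)$ that satisfy
\begin{align}
    \partial_t(u^{p-1})-\dive A\le f,\qquad
    A\cdot\nabla u\ge\Lambda^{-1}|\nabla u|^p-|F|^{p'},\qquad |A|\le\Lambda|\nabla u|^{p-1}+|F| \label{eq: structure}
\end{align}
in $D$. Here $\Lambda\ge1$, $A$ is a measurable vector field and $f,F\in L^{p'}_{\mathrm{loc}}(D)$. If $A=|\nabla u|^{p-2}\nabla u$ and $f=F=0$, we call $u$ a \emph{subsolution} of \eqref{eq: Trudinger}. No continuity in time is required, so $u$ may jump downwards.

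We recall the chain rule in time, which goes back to \cite{AL}. Let $\psi\ge0$ be nondecreasing, locally Lipschitz and piecewise $C^1$ on $[0,\infty)$, and let $\Psi'(s)=(p-1)s^{p-2}\psi(s)$. Then
\begin{align}
    \partial_t\Psi(u)\le\dive\big(\psi(u)A\big)-\psi'(u)A\cdot\nabla u+\psi(u)f. \label{eq: chain rule}
\end{align}
Indeed, $\Psi(u)$ is a convex function of $u^{p-1}$, and therefore
\[
\Psi(u(t))-\Psi(u(t-\tau))\le\psi(u(t))\big(u(t)^{p-1}-u(t-\tau)^{p-1}\big).
\]
One multiplies this by $\phi/\tau$, where $\phi\ge0$ is a test function, tests the Steklov average of \eqref{eq: structure} with $\phi\psi(u)$, and lets $\tau\to0$. For a solution in a cylinder $U\times I$ with $|\nabla u|\in L^p(U\times I)$, the argument allows $\phi$ to be nonzero on $\partial U$ as long as $\phi\psi(u)\in L^p(I;W^{1,p}_0(U))$. For solutions it also gives the reverse inequality when $\psi$ is nonincreasing.

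\begin{lemma}\label{lem: energy}
    Let $u$ satisfy \eqref{eq: structure} in $D$ and let $q\ge p$. Set $v=u^{q/p}$ and $\nu=u^{q-p}|F|^{p'}+u^{q-p+1}|f|$. There is a vector field $G$ such that
    \begin{align}
        \partial_t(v^p)+C^{-1}|\nabla v|^p\le\dive(vG)+C\nu,\qquad|G|^{p'}\le C\big(|\nabla v|^p+\nu\big). \label{eq: energy}
    \end{align}
    Moreover, \eqref{eq: energy} in a ball $2B=B(z,2r)$ implies
    \begin{align}
        \int_B\big(|\nabla v|^p+|G|^{p'}\big)\le C\int_{2B}\big(r^{-p}v^p+\nu\big). \label{eq: Caccioppoli}
    \end{align}
    The constants depend only on $n,p,\Lambda$ and an upper bound for $q$.
\end{lemma}

\begin{proof}
    Use \eqref{eq: chain rule} with $\psi(s)=s^{q-p+1}$ and take $G=\frac{q}{p-1}u^{(q-p)/p'}A$. For \eqref{eq: Caccioppoli}, test \eqref{eq: energy} with $\varphi^p$, where $\varphi$ is a cutoff for $B$, and apply Young's inequality.
\end{proof}

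\subsection{Solutions killed on a compact set}
We use the standard existence theorem for \eqref{eq: Trudinger}, see \cite{BDMS} and also \cite{AL}. Let $U\subseteq\R^n$ be a bounded smooth open set, let $0\le g\le1$ be smooth on $\overline U$, and let $0\le h_0\le1$ be measurable. Then there is a weak solution $0\le h\in C([a,b];L^p(U))$ with $h-g\in L^p(a,b;W_0^{1,p}(U))$ and $h(\cdot,a)=h_0$. Testing with $(h-1)_+$ shows that $h\le1$.

Fix an open Euclidean ball $V\subseteq\R^n$ containing $Q(0,3)$.

\begin{lemma}\label{lem: killed}
    Let $K_0\subseteq R(0,2)$ be compact and let $O\supseteq K_0$ be open. There is a subsolution $0\le h\le1$ of \eqref{eq: Trudinger} in $V\times\R$ that vanishes near $K_0$ and for $t>0$, and satisfies
    \begin{align}
        \int_{R(0,1)}(1-h^{p-1})\le\int\big(h^{p-1}|\partial_t\phi|+|\nabla h|^{p-1}|\nabla\phi|\big) \label{eq: mass}
    \end{align}
    for every Lipschitz function $0\le\phi\le1$ with compact support in $V\times\R$ and $\phi=1$ on $O$.
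\end{lemma}

\begin{proof}
    Let $0<\delta<1$ be so small that the Euclidean $3\delta$-neighbourhood of $K_0$ lies in $O$. Divide $[-3^p,0]$ into closed intervals $I_j$ of length less than $\delta$. Let $X_j$ be the spatial projection of $\{(x,t)\in K_0:\dist(t,I_j)\le\delta\}$. Choose a smooth compact neighbourhood $K_j$ of $X_j$ within distance $\delta$ of $X_j$, with $K_j=\emptyset$ if $X_j=\emptyset$. Then $K=\bigcup_jK_j\times I_j$ is a compact subset of $O$.

    Put $h=1$ for $t<-3^p$ and $h=0$ for $t>0$. On the successive intervals $I_j$, put $h=0$ on $K_j$ and $h=1$ outside $V$. In $V\setminus K_j$ let $h$ solve \eqref{eq: Trudinger} with these boundary values and with the initial values left by the previous interval. Then $h$ vanishes near $K_0$.

    Apply \eqref{eq: chain rule} with $\psi(s)=\min\{s/\eta,1\}$, discard the term containing $\psi'$, and let $\eta\to0$. This shows that $h$ is a subsolution in $V\times\operatorname{int}I_j$. In the same way, $\psi(s)=\min\{(1-s)/\eta,1\}$ shows that $h$ is a supersolution in $(\R^n\setminus K_j)\times\operatorname{int}I_j$. At the endpoints of the intervals $h$ can only jump downwards, and for $t<0$ it can only jump inside $K$. Thus $h$ is a subsolution in $V\times\R$ and a supersolution in $\{t<0\}\setminus K$.

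    Write $w=h^{p-1}$, $A=|\nabla h|^{p-2}\nabla h$ and $\vartheta(t)=\min\{1,\max\{-t,0\}\}$. In $\{t<0\}$ the functions $1-w$ and $A$ have bounded support. We may therefore test the inequality $\partial_t(w-1)\ge\dive A$ with $(1-\phi)\vartheta$, and get
    \[
    \int_{\{-1<t<0\}}(1-w)(1-\phi)\le-\int(1-w)\vartheta\,\partial_t\phi-\int\vartheta A\cdot\nabla\phi.
    \]
    Since $\int\vartheta\,\partial_t\phi=\int_{\{-1<t<0\}}\phi$ and $(1-w)(1-\phi)+\phi\ge1-w\ge0$, this gives \eqref{eq: mass}.
\end{proof}

\section{The backward dichotomy and the Hardy inequality}\label{sec: definitions}

We now state the two conditions precisely and give the basic examples.

\subsection{Definitions}
\begin{definition}\label{def: Hardy}
    The set $E$ admits the \emph{parabolic Hardy inequality} if there is $C>0$ such that \eqref{eq: Hardy} holds for every ball $B=B(z,r)$ and every pair $(u,G)$ of the following kind. The function $u\ge0$ vanishes near $E\cap2B$, we have $u,|\nabla u|\in L^p(2B)$ and $|G|\in L^{p'}(2B)$, and $\partial_t(u^p)\le\dive(uG)$ in $2B$.
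\end{definition}

\begin{remark}
    If $(u,G)$ is such a pair, then so is $(u\one_{\{t<T\}},G\one_{\{t<T\}})$. Hence the inequality is causal, although it is written with balls. For $E=E_0\times\R$ it is equivalent to \eqref{eq: classical}. One direction follows by applying \eqref{eq: classical} on slices, and the other by taking $u$ independent of time, $G=0$ and $r\to\infty$.
\end{remark}

\begin{definition}\label{def: dichotomy}
    Let $\eta_0=\frac12 6^{-n-p}$. The set $E$ has the \emph{backward dichotomy} if there are $0<\rho\le1/2$ and $c,\eps\in(0,1)$ such that every rectangle $R=R(z,r)$ is \emph{sparse},
    \begin{align}
        |R\cap\{d<\rho r\}|\le\eta_0\rho^p|R|, \label{eq: sparse}
    \end{align}
    or \emph{thick},
    \begin{align}
        \Hc^{n+\eps}(E\cap2R)\ge c\,r^{n+\eps}. \label{eq: thick}
    \end{align}
\end{definition}

\subsection{Examples}
\begin{proposition}\label{prop: examples}
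    The set $E$ has the backward dichotomy in each of the following cases:
    \begin{enumerate}[label=(\roman*)]
        \item $\dim_AE<n$.
        \item There are $c,\eps\in(0,1)$ such that $\Hc^{n+\eps}(E\cap R(\zeta,r))\ge cr^{n+\eps}$ for all $\zeta\in E$ and $r>0$. An example is $E=\{t\le0\}$.
        \item $E=\{t\ge\|x\|_\infty^p\}$.
    \end{enumerate}
    The sets $\{t\ge0\}$ and $\{t=0\}$ do not have the dichotomy.
\end{proposition}

\begin{proof}
    Let $R=R(z,r)$ and let $\rho$ be small. In case (i) we have $|R\cap\{d<\rho r\}|\le C\rho^{p+\eps}|R|$ for some $\eps>0$, so $R$ is sparse.

    In case (ii), suppose that $R$ is not sparse. Then some $\zeta\in E$ is within distance $\rho r$ of $R$. The rectangle $R(\zeta,r/2)$ lies in $2R$, apart from a slab of thickness at most $(\rho r)^p$. By \eqref{eq: slab}, $R$ is thick.

    In case (iii), if $R\cap\{d<\rho r\}\subseteq B(0,3\rho r)$, then this set has measure at most $C\rho^{n+p}|R|$ and $R$ is sparse. Otherwise $R$ is within distance $\rho r$ of a point $(y,\tau)\in E$ with $\tau\ge(2\rho r)^p$. Then $E\cap2R$ contains a ball of radius comparable to $\rho r$, and $R$ is thick.

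    For the last two sets and $R=R(0,r)$ we have $|R\cap\{d<\rho r\}|=\rho^p|R|$, while $\Hc^{n+\eps}(E\cap2R)=0$ by \eqref{eq: slab}.
\end{proof}

Condition (ii) is a global form of the time-backward Hausdorff content condition of \cite{HHK}. The paraboloid in (iii) satisfies neither (i) nor (ii).

\section{The dichotomy via the Hardy inequality}\label{sec: improvement}

In this section we prove necessity. We assume much less than Definition \ref{def: Hardy} and obtain more than Definition \ref{def: dichotomy}. The standing assumption is that, for some $m\ge p$ and $C_0>0$,
\begin{align}
    \int_Bu^md^{-p}\le C_0r^{-p}\int_{4B}u^m \label{eq: boundary estimate}
\end{align}
for every ball $B=B(z,r)$ and every subsolution $u$ of \eqref{eq: Trudinger} in $4B$ that vanishes near $E\cap4B$. All constants in this section depend only on $n,p,m$ and $C_0$.

\subsection{Decay near the set}
Define $\ell(x,t)=\max\{\|x\|_\infty,\max\{-t,0\}^{1/p}\}$. This function is $1$-Lipschitz for $\dist_p$, and $R(0,\lambda)=\{\ell\le\lambda\}\cap\{t\le0\}$.

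\begin{lemma}\label{lem: decay}
    There is $\alpha\in(0,1)$ with the following property. Let $3/2\le\lambda\le2$, and let $0\le h\le1$ be a subsolution of \eqref{eq: Trudinger} in $\{\ell<\lambda\}$ that vanishes for $t>0$ and near $E\cap\{\ell<\lambda\}$. Then
    \[
    \int_{\{\ell\le\lambda-\sigma\}\cap\{d<s\}}h^m\le C(s/\sigma)^{p+\alpha}\qquad\text{for all }s>0\text{ and }0<\sigma\le1.
    \]
\end{lemma}

\begin{proof}
    Let $r_k=5^{-k}\sigma/2$ for $k\ge0$, and put
    \[
    D_k=\{\ell<\lambda-\sigma+r_k\}\cap\{d<r_k\},\qquad S_k=r_k^{-p}\int_{D_k}h^m.
    \]
    Cover $D_{k+1}$ by balls $B_i$ of radius $r_{k+1}$ centered at a maximal $r_{k+1}$-separated subset of $D_{k+1}$. The balls $4B_i$ lie in $D_k$ and have bounded overlap. Since $\sum_lr_l^{-p}\one_{\{d<r_l\}}\le Cd^{-p}$, summing \eqref{eq: boundary estimate} over $i$ gives
    \[
    \sum_{l>k}S_l\le C\int_{D_{k+1}}h^md^{-p}\le C_1S_k.
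    \]
    We have $S_0\le C\sigma^{-p}$. Thus the tails $T_k=\sum_{l\ge k}S_l$ satisfy $T_0\le C\sigma^{-p}$ and $T_{k+1}\le C_1(T_k-T_{k+1})$. It follows that $S_k\le C5^{-k\alpha}\sigma^{-p}$ for some $\alpha\in(0,1)$. This proves the claim when $r_{k+1}<s\le r_k$. For $s>r_0$ the claim is trivial.
\end{proof}

\subsection{The improved dichotomy}
The decay in Lemma \ref{lem: decay} deteriorates near the parabolic boundary of $R(0,\lambda)$. We deal with this by choosing $\lambda$ according to the covering of $E$.

\begin{theorem}\label{theo: necessity}
    If \eqref{eq: boundary estimate} holds, then there are $\eps\in(0,1)$ and $C>0$ such that
    \begin{align}
        \frac{|R\cap\{d<\rho r\}|}{|R|}\le C\rho^{p+\eps}+C\bigg(\frac{\Hc^{n+\eps}(E\cap2R)}{r^{n+\eps}}\bigg)^{1/p} \label{eq: improved}
    \end{align}
    for every rectangle $R=R(z,r)$ and every $0<\rho<1$.
\end{theorem}

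\begin{proof}
    Both the assumption and the claim are invariant under translations and parabolic dilations, so let $R=R(0,1)$. With $\alpha$ from Lemma \ref{lem: decay}, set
    \[
    \kappa=\frac{\alpha}{2(p+\alpha)},\qquad\theta=\frac{p-1}{m},\qquad\eps=\min\Big\{\kappa,\frac{\alpha\theta}{4}\Big\}.
    \]
    Let $M>\Hc^{n+\eps}(E\cap2R)$. We may assume that $M$ is smaller than any fixed constant, because \eqref{eq: improved} is trivial when the content is bounded from below.

    The compact set $E\cap2R$ has a finite covering by balls whose radii to the power $n+\eps$ sum to less than $M$. For each $j$, consider the part of $E\cap2R$ covered by those with radius in $(2^{-j-1},2^{-j}]$, and take a maximal $2^{-j}$-separated subset of it. This produces a finite covering by balls $B_i=B(z_i,r_i)$ with $z_i\in E\cap2R$, dyadic radii, and
    \[
    \sum_ir_i^{n+\eps}\le CM.
    \]
    The balls $4B_i$ of any one radius have bounded overlap. Since $M$ is small, $r_i\le1/16$, and hence $4r_i\le r_i^\kappa$.

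    For $\lambda\in[3/2,2]$, call $B_i$ \emph{good} if $\ell(z_i)<\lambda-2r_i^\kappa$, and \emph{bad} if $|\ell(z_i)-\lambda|\le2r_i^\kappa$. The remaining balls do not meet $\lambda R$, and we discard them. A given ball is bad for a set of values $\lambda$ of length at most $4r_i^\kappa$. Averaging over $\lambda$, we can fix it so that
    \begin{align}
        \sum_{B_i\text{ bad}}r_i^n\le8\sum_ir_i^{n+\kappa}\le CM. \label{eq: bad}
    \end{align}

    Let $h$ be given by Lemma \ref{lem: killed} with $K_0=E\cap\lambda R$ and with $O$ the union of the good and bad balls. Then Lemma \ref{lem: decay} applies to $h$. We use \eqref{eq: mass} with $\phi=\max_i\varphi_i$, where $\varphi_i$ is a cutoff for $B_i$. By H\"older's inequality and \eqref{eq: Caccioppoli},
    \begin{align}
        \int_R(1-h^{p-1})\le C\sum_ir_i^n\bigg(\dashint_{4B_i}h^p\bigg)^{1/p'}\le C\sum_ir_i^n\bigg(\dashint_{4B_i}h^m\bigg)^\theta. \label{eq: mass sum}
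    \end{align}
    The bad balls contribute at most $CM$, by \eqref{eq: bad}.

    Consider the good balls of radius $s=2^{-j}$. Their number $N_j$ satisfies $N_js^n\le CMs^{-\eps}$, and each $4B_i$ lies in $\{\ell\le\lambda-s^\kappa\}\cap\{d<4s\}$. Lemma \ref{lem: decay} with $\sigma=s^\kappa$ gives
    \[
    \sum_{\substack{B_i\text{ good}\\ r_i=s}}s^n\dashint_{4B_i}h^m\le Cs^{-p}s^{(1-\kappa)(p+\alpha)}=Cs^{\alpha/2}.
    \]
    By H\"older's inequality, these balls contribute to \eqref{eq: mass sum} at most
    \[
    C(Ms^{-\eps})^{1-\theta}s^{\alpha\theta/2}\le CM^{1-\theta}2^{-j\alpha\theta/4}.
    \]
    We sum over $j$ and use $1-\theta\ge1/p$ to obtain $\int_R(1-h^{p-1})\le CM^{1/p}$.

    Finally, $1\le C(h^m+1-h^{p-1})$ everywhere, and $R\subseteq\{\ell\le\lambda-1/2\}$. Lemma \ref{lem: decay} with $\sigma=1/2$ now yields
    \[
    |R\cap\{d<\rho\}|\le C\int_{R\cap\{d<\rho\}}h^m+C\int_R(1-h^{p-1})\le C\rho^{p+\alpha}+CM^{1/p}.
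    \]
    Letting $M$ decrease to the content completes the proof.
\end{proof}

\section{Stopping time construction}\label{sec: stopping}

In this section $E$ has the backward dichotomy with constants $\rho,c,\eps$, and all constants may depend on these and on $n$ and $p$. We fix a ball $B=B(z_0,r)$ and the scales
\[
s_k=\rho^kr/8,\qquad k=0,1,\dots
\]
Then $R(z,7s_0)\subseteq2B$ for every $z\in B$.

\subsection{Packing of the points that have not stopped}
We call a point $z$ \emph{$k$-thick} if the rectangle $R(z,3s_k)$ is thick. Let $Z_k$ be the set of points that are not $l$-thick for any $l\ge k$. These are Borel sets, and $Z_k\subseteq Z_{k+1}$.

\begin{lemma}\label{lem: packing}
    There is $\delta_0\in(0,1)$ with the following property. Let $\omega\in A_1^-$, $0\le\delta\le\delta_0$ and $0<\kappa<1$. Then, for almost every $\xi$ and every $k\ge0$,
    \[
    \int_{Z_{k+1}\cap B^+_\kappa(\xi,s_k)}\omega^\delta d^{-p}\le C(\kappa,\omega)\,s_k^n\min\Big\{1,\frac{s_k^p}{d(\xi)^p}\Big\}\,\omega(\xi)^\delta.
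    \]
\end{lemma}

\begin{proof}
    Let $i\ge k+1$ and $s=s_i$. We claim that, for every $\zeta$, the set
    \[
    Y=Z_{k+1}\cap B(\zeta,s)\cap\{d<\rho s\}
    \]
    can be covered by at most $\frac12\rho^{-n}$ balls of radius $\rho s$. Take points $z_1,\dots,z_N\in Y$ with mutual distances at least $\rho s$, labelled so that $z_1$ is the \emph{latest} in time. The rectangles $R(z_j,\rho s/2)$ have disjoint interiors, and they all lie in $R(z_1,3s)\cap\{d<3\rho s\}$. Since $z_1$ is not $i$-thick, the rectangle $R(z_1,3s)$ is sparse. Hence
    \[
    N(\rho s/2)^{n+p}\le\eta_0\rho^p(3s)^{n+p},
    \]
    that is, $N\le\frac12\rho^{-n}$. A maximal such family proves the claim.

    We cover $B(\xi,8s_k)$ by a bounded number of balls of radius $s_{k+1}$ and iterate the claim. For $j\ge0$, the set $Z_{k+1}\cap B(\xi,8s_k)\cap\{d<s_{k+1+j}\}$ is then covered by $C(\frac12\rho^{-n})^j$ balls of radius $s_{k+1+j}$. Its measure is thus at most $C2^{-j}\rho^{jp}s_k^{n+p}$. Choose $\delta_0$ so that $\rho^{-p\delta_0/(1-\delta_0)}<2$. Summing over $j$ gives
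    \[
    \bigg(s_k^{-n-p}\int_{Z_{k+1}\cap B(\xi,8s_k)}d^{-p/(1-\delta)}\bigg)^{1-\delta}\le Cs_k^{-p}.
    \]
    If $d(\xi)\ge16s_k$, then $d\ge d(\xi)/2$ on the ball, and the left side is also at most $Cd(\xi)^{-p}$. The lemma follows from H\"older's inequality and \eqref{eq: A1}.
\end{proof}

\subsection{Time-lagged chains}
The chaining argument is linear. In this subsection we assume that $w,\nu\ge0$, that $w,|\nabla w|,|H|,\nu\in L^1(2B)$, that $w$ vanishes near $E\cap2B$, and that
\begin{align}
    \partial_tw\le\dive H+\nu\qquad\text{in }2B. \label{eq: linear}
\end{align}
We write
\[
e_k=s_k^{1-p}|\nabla w|+s_k^{-1}|H|+\nu.
\]

\begin{lemma}\label{lem: comparison}
    Let $P=Q\times I\subseteq2B$, where $Q$ is a closed cube and $I$ is a closed interval, be contained in a ball of radius $8s_k$. Let $P_i=Q_i\times I_i\subseteq P$, $i=1,2$, be sets of the same form with $|P_i|\ge as_k^{n+p}$ and $\sup I_1\le\inf I_2$. Then
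    \[
    \dashint_{P_2}w\le\dashint_{P_1}w+C(a)\,s_k^{-n}\int_Pe_k.
    \]
\end{lemma}

\begin{proof}
    Write $s=s_k$. Choose $0\le\chi\in C_c^\infty(\operatorname{int}Q)$ with $\int\chi\,dx=1$ and $\chi+s|\nabla\chi|\le Cs^{-n}$. Put $W(t)=\int w(x,t)\chi(x)\,dx$. The Poincar\'e inequality on time slices gives
    \[
    \bigg|\dashint_{P_i}w-\dashint_{I_i}W\,dt\bigg|\le Cs^{1-n-p}\int_P|\nabla w|.
    \]
    Let $\Theta$ be the compactly supported primitive of $\one_{I_1}/|I_1|-\one_{I_2}/|I_2|$. The order of the intervals ensures that $0\le\Theta\le1$. Testing \eqref{eq: linear} with $\chi\Theta$ gives
    \[
    \dashint_{I_2}W\,dt-\dashint_{I_1}W\,dt\le Cs^{-n}\int_P\big(s^{-1}|H|+\nu\big).\qedhere
    \]
\end{proof}

By \eqref{eq: slab} we can fix an integer $j_0\ge1$ such that
\begin{align}
    \Hc^{n+\eps}\big(Q(x,6s_k)\times[t-2s_{k+j_0}^p,t]\big)\le\tfrac c2(3s_k)^{n+\eps} \label{eq: lag}
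\end{align}
for all $k$. Set $\kappa=\rho^{j_0+1}$. For $z=(x,t)\in B$ define
\begin{align*}
    P_k(z)&=Q(x,s_k)\times[t-s_k^p,t-s_{k+1}^p],\qquad a_k(z)=\dashint_{P_k(z)}w,\\
    L_k(z)&=Q(x,7s_k)\times[t-(7s_k)^p,t-(\kappa s_k)^p].
\end{align*}
Observe that $\xi\in L_k(z)$ implies $z\in B^+_\kappa(\xi,s_k)$. The rectangle $P_k(z)$ precedes $P_{k+1}(z)$, and both lie in $L_k(z)$. At every Lebesgue point $z$ of $w$ we have $a_k(z)\to w(z)$, so Lemma \ref{lem: comparison} yields
\begin{align}
    w(z)\le a_k(z)+C\sum_{l\ge k}s_l^{-n}\int_{L_l(z)}e_l\qquad\text{for all }k\ge0. \label{eq: chain}
\end{align}
At a thick scale the remaining average can be estimated as well.

\begin{lemma}\label{lem: thick}
    If $z\in B$ is $k$-thick, then
    \[
    a_{k+j_0}(z)\le Cs_k^{-n}\int_{L_k(z)}\Big(e_k+\sum_{l\ge k}\rho^{(l-k)\eps}e_l\one_{\{d\le s_l\}}\Big).
    \]
\end{lemma}

\begin{proof}
    Let $z=(x,t)$, and let $K$ be the part of $E\cap R(z,6s_k)$ with time at most $t-2s_{k+j_0}^p$. By \eqref{eq: thick} and \eqref{eq: lag}, we have $\Hc^{n+\eps}(K)\ge\frac c2(3s_k)^{n+\eps}$. Frostman's lemma gives a probability measure $\mu$ on $K$ with
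    \[
    \mu\big(\overline B(\xi,s_l)\big)\le C(s_l/s_k)^{n+\eps}\one_{\{d\le s_l\}}(\xi).
    \]
    For $\zeta=(y,\tau)\in K$ and $l\ge k+j_0$, let $b_l(\zeta)$ be the average of $w$ over
    \[
    P_l^+(\zeta)=Q(y,s_l)\times[\tau+s_{l+1}^p,\tau+s_l^p].
    \]
    The rectangle $P^+_{k+j_0}(\zeta)$ precedes $P_{k+j_0}(z)$, and both lie in $L_k(z)$. Likewise $P^+_{l+1}(\zeta)$ precedes $P^+_l(\zeta)$, and both lie in $Q(y,s_l)\times[\tau,\tau+s_l^p]\subseteq L_k(z)\cap\overline B(\zeta,s_l)$. Since $w$ vanishes near $\zeta$, we have $b_l(\zeta)=0$ for large $l$. Lemma \ref{lem: comparison} therefore gives
    \[
    a_{k+j_0}(z)\le Cs_k^{-n}\int_{L_k(z)}e_k+C\sum_{l\ge k+j_0}s_l^{-n}\int_{L_k(z)\cap\overline B(\zeta,s_l)}e_l.
    \]
    Integrate this with respect to $\mu$ and apply Fubini's theorem.
\end{proof}

\begin{proposition}\label{prop: linear}
    If $\omega\in A_1^-$ and $0\le\delta\le\delta_0$, then
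    \[
    \int_B\frac{w}{d^p}\,\omega^\delta\le C(\omega)\int_{2B}\Big(\frac{|\nabla w|}{d^{p-1}}+\frac{|H|}{d}+\frac{w}{r^p}+\nu\log\Big(2+\frac rd\Big)\Big)\omega^\delta.
    \]
\end{proposition}

\begin{proof}
    Let $z\in B\setminus E$ be a Lebesgue point of $w$. It is not $k$-thick once $6s_k<d(z)$. If it is $k$-thick for some $k$, we stop at the largest such $k$. Then $z\in Z_{l+1}$ for all $l\ge k$, and we combine Lemma \ref{lem: thick} with \eqref{eq: chain} at the index $k+j_0$. Otherwise $z\in Z_0$, and we use \eqref{eq: chain} at the index $0$. In both cases
    \[
    w(z)\le Cr^{-n-p}\one_{Z_1}(z)\int_{L_0(z)}w+C\sum_{k\ge0}\one_{Z_{k+1}}(z)\,s_k^{-n}\int_{L_k(z)}g_k,
    \]
    where $g_k=e_k+\sum_{l\ge k}\rho^{(l-k)\eps}e_l\one_{\{d\le s_l\}}$.

    We multiply by $\omega(z)^\delta d(z)^{-p}$ and integrate over $B\setminus E$. With $\theta_k=\min\{1,(s_k/d)^p\}$, Fubini's theorem and Lemma \ref{lem: packing} give
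    \[
    \int_B\frac{w}{d^p}\,\omega^\delta\le C\int_{2B}\Big(\frac w{r^p}+\sum_{k\ge0}\theta_kg_k\Big)\omega^\delta.
    \]
    Since $\theta_k\le1$ and $\one_{\{d\le s_l\}}\le\theta_l$, summing first over $k\le l$ shows that $\sum_k\theta_kg_k\le C\sum_k\theta_ke_k$. It remains to split the sums at $s_k=d$ and use $p>1$ to obtain
    \[
    \sum_{k\ge0}\theta_ks_k^{1-p}\le Cd^{1-p},\qquad\sum_{k\ge0}\theta_ks_k^{-1}\le Cd^{-1},\qquad\sum_{k\ge0}\theta_k\le C\log\Big(2+\frac rd\Big).\qedhere
    \]
\end{proof}

\subsection{The Hardy inequality via the dichotomy}
We can now prove sufficiency, allowing both a weight and a source term.

\begin{theorem}\label{theo: sufficiency}
    Suppose $E$ has the backward dichotomy, $\omega\in A_1^-$ and $0\le\delta\le\delta_0$. Let $(u,G)$ be as in Definition \ref{def: Hardy}, except that $\partial_t(u^p)\le\dive(uG)+\nu$ with $0\le\nu\in L^1(2B)$. Then
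    \[
    \int_B\frac{u^p}{d^p}\,\omega^\delta\le C\int_{2B}\Big(|\nabla u|^p+|G|^{p'}+\frac{u^p}{r^p}+\nu\log\Big(2+\frac rd\Big)\Big)\omega^\delta,
    \]
    where $C$ depends only on $n,p,\rho,c,\eps$ and $\omega$.
\end{theorem}

\begin{proof}
    We may assume that the right side is finite. Let $\varphi$ be a cutoff for $B$, let $N=\max\{p,p'\}$, and put $v=\varphi^{N/p}u$. Since $d$ is bounded from below on the support of $v$, the integral $\int(v/d)^p\omega^\delta$ is finite.

    The function $w=v^p$, extended by zero, satisfies \eqref{eq: linear} in $\Rn$ with $H=\varphi^NuG$ and with the source
    \[
    \varphi^N\nu+\nu',\qquad\nu'=C\varphi^{N-1}\big(r^{-p}u^p+r^{-1}u|G|\big).
    \]
    By the choice of $N$, we have $N-1\ge N/p'$ and $N-1\ge N/p$. Moreover, $\log(2+x)\le C\min\{1+x,1+x^{p-1}\}$. It follows that
    \[
    \frac{|\nabla w|}{d^{p-1}}+\frac{|H|}d+\nu'\log\Big(2+\frac rd\Big)\le C\Big(\frac vd\Big)^{p-1}\Big(|\nabla u|+\frac ur\Big)+C\Big(\frac vd+\frac ur\Big)|G|+C\frac{u^p}{r^p}.
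    \]
    We apply Proposition \ref{prop: linear} to the ball $2B$, use Young's inequality, and absorb a small multiple of $\int(v/d)^p\omega^\delta$ into the left side.
\end{proof}

\begin{remark}
    Let $S\subseteq\Rn$ be a closed set whose time reflection is parabolic weakly porous. By the main theorem of \cite{LMV}, some negative power of $\dist_p(\cdot,S)$ belongs to $A_1^-$. Thus Theorem \ref{theo: sufficiency} holds with the weight $\dist_p(\cdot,S)^{-\beta}$ for all sufficiently small $\beta>0$. No relation between $S$ and $E$ is needed.
\end{remark}

\section{Global estimates}\label{sec: global}

We now turn to the inhomogeneous problem in $\Omega$. The estimate considered in this section is
\begin{align}
    \|u/d\|_q^{p-1}\le C\big(\|F\|_{q/(p-1)}+\|df\|_{q/(p-1)}\big) \label{eq: global}
\end{align}
for all $u$ that satisfy \eqref{eq: structure} in $\Omega$ and have compact support in $\Omega$. The norms are taken over $\Omega$. Since $u$ may jump downwards, this class contains the nonnegative bounded solutions of Cauchy--Dirichlet problems in piecewise cylindrical subdomains with $F=0$ and $f\ge0$, extended by zero.

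\subsection{Summation over scales}
\begin{theorem}\label{theo: global}
    Suppose $E$ has the backward dichotomy and $\Lambda\ge1$. There is $q_0>p$ such that \eqref{eq: global} holds for every $p<q<q_0$.
\end{theorem}

\begin{proof}
    Let $\beta=q-p\in(0,1)$, and let $v,G,\nu$ be as in Lemma \ref{lem: energy}. All three vanish outside the support of $u$, so \eqref{eq: energy} holds in $\Rn$. Theorem \ref{theo: sufficiency} with $\omega=1$ and \eqref{eq: Caccioppoli} give
    \[
    \int_Bu^qd^{-p}\le C\int_{4B}\big(r^{-p}u^q+\nu\log(2+r/d)\big)
    \]
    for every ball $B=B(z,r)$, with $C$ independent of $\beta$. We divide by $|B|$ and integrate over the centers $z\in\{d<2r\}$ to get
    \[
    \int_{\{d<r\}}u^qd^{-p}\le C\int_{\{d<6r\}}\big(r^{-p}u^q+\nu\log(2+r/d)\big).
    \]
    Multiplying by $r^{-\beta-1}$ and integrating over $0<r<\infty$, we arrive at
    \[
    \frac1\beta\int(u/d)^q\le C_2\int(u/d)^q+\frac{C_2}{\beta^2}\int\nu\,d^{-\beta},
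    \]
    where $C_2$ is independent of $\beta$. The integral on the left is finite. For $\beta<1/(2C_2)$ we can therefore absorb, and obtain
    \[
    \int(u/d)^q\le C(\beta)\int\Big((u/d)^{q-p}|F|^{p'}+(u/d)^{q-p+1}d|f|\Big).
    \]
    H\"older's inequality gives \eqref{eq: global}.
\end{proof}

\subsection{Localization}
The converse is obtained by cutting off a suitable power of a subsolution.

\begin{lemma}\label{lem: localization}
    There is $\Lambda=\Lambda(p)$ such that \eqref{eq: global} for this $\Lambda$ and some $q\ge p$ implies \eqref{eq: boundary estimate} with $m=p'q$. If $p=2$, it suffices to assume \eqref{eq: global} for $A=\nabla u$ and $F=0$, with $f\ge0$ bounded and compactly supported in $\Omega$.
\end{lemma}

\begin{proof}
    Let $u$ and $B=B(z,r)$ be as in \eqref{eq: boundary estimate}. If $d(z)>2r$, then $d\ge r$ on $B$ and there is nothing to prove. We may thus assume that $d\le4r$ on $2B$. Let $\varphi$ be a cutoff for $B$ and set $\tilde u=(\varphi u)^{p'}$, which has compact support in $\Omega$. By \eqref{eq: chain rule} with $\psi(s)=s$,
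    \[
    \partial_t(u^p)+p'|\nabla u|^p\le p'\dive\big(u|\nabla u|^{p-2}\nabla u\big).
    \]
    We multiply by $\varphi^p$ and use the second term to absorb the gradient in the commutator. This gives
    \[
    \partial_t(\tilde u^{p-1})-\dive\tilde A\le f,\qquad\tilde A=p'\varphi^pu|\nabla u|^{p-2}\nabla u,\qquad f=Cr^{-p}u^p\one_{\supp\varphi}.
    \]
    With $b=u^{p'}\nabla(\varphi^{p'})$ we have $\tilde A=(p')^{2-p}|\nabla\tilde u-b|^{p-2}(\nabla\tilde u-b)$. Hence $\tilde u$ satisfies \eqref{eq: structure} with $\Lambda=\Lambda(p)$ and $F=C|b|^{p-1}$. If $p=2$, the same absorption gives directly $(\partial_t-\Delta)\tilde u\le f$, and we take $F=0$.

    In either case $|F|+df\le Cr^{1-p}u^p\one_{2B}$. Now \eqref{eq: global} yields
    \[
    \int_Bu^{p'q}d^{-p}\le(4r)^{q-p}\int(\tilde u/d)^q\le Cr^{-p}\int_{2B}u^{p'q}.\qedhere
    \]
\end{proof}

\section{Full characterization}

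In this last section we combine the previous results, and then apply them to the heat equation and to dimension estimates.

\subsection{The main theorem}
\begin{theorem}\label{theo: main}
    Let $1<p<\infty$ and let $E\subseteq\Rn$ be a nonempty closed set. The following are equivalent:
    \begin{enumerate}[label=(\roman*)]
        \item $E$ has the backward dichotomy.
        \item $E$ satisfies \eqref{eq: improved} for some $\eps\in(0,1)$ and $C>0$.
        \item $E$ admits the parabolic Hardy inequality.
        \item Subsolutions of \eqref{eq: Trudinger} satisfy \eqref{eq: boundary estimate} for some, or equivalently for every, $m\ge p$.
        \item For every $\Lambda\ge1$ there is $q>p$ such that \eqref{eq: global} holds.
    \end{enumerate}
    In each implication the constants depend only on $n,p$ and the parameters in the conditions involved.
\end{theorem}

\begin{proof}
    Theorem \ref{theo: sufficiency} with $\omega=1$ and $\nu=0$ shows that (i) implies (iii). Assume (iii), let $m\ge p$, and let $u$ be a subsolution in $4B$ vanishing near $E\cap4B$. By Lemma \ref{lem: energy}, the Hardy inequality applies to $v=u^{m/p}$, and \eqref{eq: Caccioppoli} then gives \eqref{eq: boundary estimate}. Thus (iv) holds for every $m\ge p$.

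    By Theorem \ref{theo: necessity}, (iv) for a single $m$ implies (ii). Given (ii), first choose $\rho\le1/2$ with $C\rho^\eps\le\eta_0/2$, and then $c\in(0,1)$ with $Cc^{1/p}\le\eta_0\rho^p/2$. Every rectangle that is not thick is then sparse, which is (i).

    Finally, (i) implies (v) by Theorem \ref{theo: global}, and (v) implies (iv) by Lemma \ref{lem: localization}.
\end{proof}

\subsection{The heat equation}
Let $p=2$, and let $\mathcal G$ be the integral operator whose kernel is the Green function of $\partial_t-\Delta$ in $\Omega$. We use three standard facts, see \cite{Watson}. Here $f\ge0$ is bounded and has compact support in $\Omega$.
\begin{enumerate}[label=(\alph*)]
    \item The function $\mathcal Gf$ solves $(\partial_t-\Delta)u=f$ in $\Omega$. It is the increasing limit of the solutions with zero parabolic boundary values in an exhaustion of $\Omega$ by finite unions of rectangles.
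    \item If a bounded $u\ge0$ with $|\nabla u|\in L^2$ has compact support in $\Omega$ and $(\partial_t-\Delta)u\le f$, then $u\le\mathcal Gf$.
    \item The transpose of $\mathcal G$ is the Green operator of $-\partial_t-\Delta$ in $\Omega$.
\end{enumerate}
Write $E^*=\{(x,-t):(x,t)\in E\}$.

\begin{theorem}\label{theo: heat}
    Let $p=2$ and $u=\mathcal Gf$. The estimate \eqref{eq: max reg} holds
    \begin{enumerate}[label=(\roman*)]
        \item for some $2<q<\infty$ if and only if $E$ has the backward dichotomy,
        \item for some $1<q<2$ if and only if $E^*$ has the backward dichotomy,
        \item for $q=2$ if and only if both $E$ and $E^*$ have the backward dichotomy.
    \end{enumerate}
    In (i) and (ii) it then holds for all $q$ sufficiently close to $2$ on the respective side.
\end{theorem}

\begin{proof}
    On a ball $B=B(z,r)$ with $r=d(z)/4$, the interior $L^q$ estimate for the heat equation reads
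    \[
    \|\nabla u\|_{L^q(B)}+r\|D^2u\|_{L^q(B)}+r\|\partial_tu\|_{L^q(B)}\le C\big(r^{-1}\|u\|_{L^q(2B)}+r\|f\|_{L^q(2B)}\big).
    \]
    Summing over a Whitney covering, we see that \eqref{eq: max reg} is equivalent to the boundedness of the positive operator $Tg=d^{-1}\mathcal G(d^{-1}g)$ on $L^q(\Omega)$.

    Suppose $E$ has the dichotomy. The approximating solutions in (a), extended by zero, satisfy $(\partial_t-\Delta)u\le f$ as in the proof of Lemma \ref{lem: killed}. By Theorem \ref{theo: global} and monotone convergence, $T$ is bounded for $2<q<q_0$. Conversely, suppose $T$ is bounded for some $q\ge2$. By (b), the hypothesis in the last sentence of Lemma \ref{lem: localization} holds. Hence $E$ has the dichotomy by Theorem \ref{theo: main}. This proves (i).

    By (c), the transpose of $T$ is, up to reflection in time, the corresponding operator for $E^*$. Thus (ii) follows by duality. If both sets have the dichotomy, then $T$ is bounded for some $q>2$ and for some $q<2$, and hence on $L^2$ by interpolation. If $T$ is bounded on $L^2$, then so is its transpose, and the converse above applies to both $E$ and $E^*$.
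\end{proof}

\subsection{Dimension and Muckenhoupt distance weights}
We close with a one-sided form of the Koskela--Zhong dichotomy \cite{KZ}. It also locates the Muckenhoupt condition within the characterization. We call $E$ \emph{porous} if there is $a>0$ such that every ball $B(z,r)$ contains a point where $d\ge ar$.

\begin{corollary}
    Let $1<p<\infty$. If $E$ admits the parabolic Hardy inequality, then there is $\eps>0$ such that, for every $T\in\R$,
    \[
    \dim_H\big(E\cap\{t<T\}\big)\ge n+\eps\qquad\text{or}\qquad\dim_A\big(E\cap\{t\le T\}\big)\le n-\eps.
    \]
    If $\dim_HE\le n$, then $E$ admits the inequality if and only if $E$ is porous and $d^{-p}\in A_1^+$.
\end{corollary}

\begin{proof}
    Take $\eps$ from \eqref{eq: improved}. If the first alternative fails, then $\Hc^{n+\eps}(E\cap\{t\le T\})=0$, since time slices are null by \eqref{eq: slab}. Thus $|R\cap\{d<\rho r\}|\le C\rho^{p+\eps}|R|$ for every rectangle in $\{t\le T\}$. The counting argument at the start of the proof of Lemma \ref{lem: packing} shows that a $\rho s$-separated subset of $E\cap\{t\le T\}\cap B(\zeta,s)$ has at most $C\rho^{\eps-n}$ points. This is the second alternative, with a constant independent of $T$.

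    Let $\dim_HE\le n$. By the above and Proposition \ref{prop: examples}(i), the Hardy inequality is equivalent to $\dim_AE<n$. This in turn is equivalent to Aikawa's condition
    \[
    \dashint_{B(z,r)}d^{-p}\le Cr^{-p}\qquad\text{for all balls},
    \]
    see \cite[Section 2]{Lehrback}. Aikawa's condition clearly implies porosity. It also gives the $A_1^+$ inequality for a pair $R^\pm(\gamma)$ of size $L$ when $d\le CL$ on $R^+(\gamma)$. For the other pairs, $d$ is comparable to a constant on $R^-(\gamma)\cup R^+(\gamma)$. Conversely, porosity gives $\essinf_{R^+(\gamma)}d^{-p}\le CL^{-p}$, so the $A_1^+$ inequality implies Aikawa's condition.
\end{proof}

\begin{remark}
    We have not determined the largest possible exponent $q_0$ in Theorem \ref{theo: global}, and we have characterized the endpoint $q=p$ only for the heat equation. That endpoint cannot be included in Theorem \ref{theo: global}. By Proposition \ref{prop: examples} and Theorem \ref{theo: heat}, it fails for $p=2$ in the half-space $\Omega=\{t>0\}$.
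\end{remark}

\end{document}
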